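# A short elementary proof of the Kleinbock–Moshchevitin bound for uniform approximation on hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinbock and Moshchevitin bounded the uniform exponent of simultaneous approximation for points on the graph, and on a level set, of a rational form with no non-trivial rational zero. Their proof rests on the Marnat–Moshchevitin inequality. We give a short self-contained proof whose main tools are the formula "volume = base × height" and the rational root theorem. It applies to every rational hypersurface that contains no rational line. It also proves the Marnat–Moshchevitin inequality for simultaneous approximation.

## 1. Introduction

Let $|\cdot|$ be the Euclidean norm. A point $\Theta=(\theta_1,\dots,\theta_n)\in\mathbb R^n$ is *totally irrational* if $1,\theta_1,\dots,\theta_n$ are linearly independent over $\mathbb Q$. For real $Q\ge1$ put
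$$\psi(Q)=\min\{\,|q\Theta-a| : q\in\mathbb Z,\ 1\le q\le Q,\ a\in\mathbb Z^n\,\}.$$
The *uniform exponent* $\hat\omega(\Theta)$ is the supremum of the $\gamma$ such that $\psi(Q)<Q^{-\gamma}$ for all large $Q$. The *ordinary exponent* $\omega(\Theta)$ is defined likewise, with "arbitrarily large $Q$". Neither depends on the choice of norm.

For $n\ge1$ and $\beta>0$, let $\alpha(n,\beta)$ be the unique positive root of
$$\alpha+\frac{\alpha^2}{\beta}+\dots+\frac{\alpha^n}{\beta^{\,n-1}}=1. \tag{1}$$
The constant $H_{d,s}$ of [KM] is the positive root of $1-x=x\sum_{k=1}^d\big(\frac{x}{s-1}\big)^k$, so $H_{d,s}=\alpha(d+1,s-1)$. The main result of that paper is the following.

**Theorem KM** ([KM, Theorems 1a and 2a]). *Let $f\in\mathbb Q[X_1,\dots,X_d]$ be homogeneous of degree $s\ge2$, with finitely many zeros in $\mathbb Q^d$. Let $\xi\in\mathbb R^d$.*

*(a) If $(\xi,f(\xi))$ is totally irrational, then $\hat\omega(\xi,f(\xi))\le H_{d,s}$.*

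*(b) If $\xi$ is totally irrational and $f(\xi)=1$, then $\hat\omega(\xi)\le H_{d-1,s}$.*

Taking $f=X_1^2+\dots+X_d^2$ gives Theorems 2.1 and 2.2 of [KM]. The case $d=1$, $s=2$ of (a) is due to Davenport and Schmidt [DS].

### Previous work

The proof in [KM] has two parts. The first deals with best approximations that lie on the hypersurface. It uses a polynomial simplex lemma, a lemma on greatest common divisors, and separate case analyses for (a) and (b). The second part quotes the inequality of Marnat and Moshchevitin [MM] for totally irrational points of $\mathbb R^n$:
$$\hat\omega+\frac{\hat\omega^2}{\omega}+\dots+\frac{\hat\omega^n}{\omega^{n-1}}\le1. \tag{2}$$
Most of the difficulty lies in (2), of which I know three proofs.

* Marnat and Moshchevitin [MM] apply Schmidt's inequality on heights of rational subspaces inductively to patterns of best approximations.
* Rivard-Cooke's argument, presented in [RR, §7], is short, but it is built on the parametric geometry of numbers of Schmidt–Summerer and Roy [R].
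* Nguyen, Poëls and Roy [NPR] give the most elementary of the three, and obtain a sharper statement. Their key estimate [NPR, Theorem 3.1] comes from Nguyen's thesis. It is proved by constructing two doubly indexed families of subspaces and applying Schmidt's inequality in a descending induction. Two further lemmas then lead to (2).

Using [NPR], Poëls and Roy [PR] determined the largest value of $\hat\omega$ at totally irrational points of any rational quadric. In particular, the constants in Theorem KM are optimal for $s=2$. For $s\ge3$ better bounds are known in special cases, such as $(\xi,\xi^3)$ [LR].

### What is new

We prove Theorem KM without quoting (2), and without heights of subspaces, Schmidt's inequality or parametric geometry of numbers. Both parts are instances of one statement. A *rational line* is a set $\{p+tv:t\in\mathbb R\}$ with $p,v\in\mathbb Q^n$ and $v\neq0$.

**Theorem 1.** *Let $s\ge2$ be an integer. Let $P\in\mathbb Q[X_1,\dots,X_n]$ have degree at most $s$, and suppose that $P$ does not vanish identically on any rational line. Put $\alpha=\alpha(n,s-1)=H_{n-1,s}$. Then every totally irrational $\Theta\in\mathbb R^n$ with $P(\Theta)=0$ satisfies*
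$$\limsup_{Q\to\infty}Q^{\alpha}\psi(Q)>0 .$$
*In particular, $\hat\omega(\Theta)\le H_{n-1,s}$.*

**Theorem 1 implies Theorem KM.** By homogeneity, the only rational zero of $f$ is $0$. Consider a rational line $p+tv$.

For (b), take $P=f-1$. The coefficient of $t^s$ in $P(p+tv)$ is $f(v)\ne0$.

For (a), take $P=f(X_1,\dots,X_d)-X_{d+1}$ and write $v=(v',v_{d+1})$. If $v'\ne0$, the coefficient of $t^s$ is $f(v')\ne0$. If $v'=0$, the coefficient of $t$ is $-v_{d+1}\ne0$. ∎

The proof of Theorem 1 simplifies both parts of the known argument.

1. **Lemma 2 replaces (2).** Its statement is essentially contained in [NPR, Theorem 1.2]. From [NPR] I also take the idea of following the indices at which the span of the best approximations grows, and the resulting sequence of exponents. The new point is that the families of subspaces and the height inequalities can all be replaced by the one-line distance estimate (7).
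2. **Lemma 3 replaces the simplex lemma, the gcd lemma and the case analyses of [KM].** It is one application of the rational root theorem.

The two lemmas are joined by a standard Liouville estimate, as in [KM].

For $s=2$, Theorem 1 is contained in [PR]. For $s\ge3$, its extension of Theorem KM to all hypersurfaces without rational lines is, to my knowledge, new. It includes the case of hypersurfaces with finitely many rational points [KM, Theorem 2b(ii)].

## 2. The proof

### Best approximations

Let $\Theta\in\mathbb R^n$ be totally irrational. Then $\psi$ is a positive non-increasing step function, and it tends to $0$ by the pigeonhole principle. Let $q_0=1$, and let $q_1<q_2<\cdots$ be the integers at which $\psi$ drops. Choose $a_i\in\mathbb Z^n$ with
$$L_i:=|q_i\Theta-a_i|=\psi(q_i).$$
Then $L_0>L_1>\cdots$, the points $a_i/q_i$ tend to $\Theta$, and $\psi(Q)=L_i$ for $q_i\le Q<q_{i+1}$.

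Consider the integer vectors
$$w_i=q_ia_{i+1}-q_{i+1}a_i=q_{i+1}(q_i\Theta-a_i)-q_i(q_{i+1}\Theta-a_{i+1}).$$
On the right, the first term has length $q_{i+1}L_i$ and the second is strictly shorter. Hence $0<|w_i|<2q_{i+1}L_i$.

We shall argue by contradiction from the assumption
$$\psi(Q)=o(Q^{-\alpha})\qquad(Q\to\infty). \tag{3}$$
Letting $Q$ increase to $q_{i+1}$, we see that (3) implies
$$L_i=o(q_{i+1}^{-\alpha})\qquad\text{and}\qquad 0<|w_i|=o(q_{i+1}^{1-\alpha}). \tag{4}$$

### Base times height

**Lemma 2.** *Let $\Theta\in\mathbb R^n$ be totally irrational, let $\beta>0$, and let $\alpha=\alpha(n,\beta)$. If $L_i\gg q_i^{-\beta}$ for all large $i$, then (3) is false.*

*Proof.* Define $\sigma_0=0$ and $\sigma_{k+1}=\alpha+(\alpha/\beta)\sigma_k$. These are the partial sums of (1), so
$$0=\sigma_0<\sigma_1<\dots<\sigma_n=1.$$
Put $x_i=(q_i,a_i)\in\mathbb Z^{n+1}$. Since $x_i/q_i\to(1,\Theta)$, there is a constant $M$ with $|x_i|\le Mq_i$ for all $i$.

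Assume (3) and fix $\varepsilon>0$. By (4) and the hypothesis $q_i^{-\beta}\ll L_i$, there is an index $j_0$ such that
$$|w_i|\le\varepsilon\, q_{i+1}^{1-\alpha}\qquad\text{and}\qquad q_i\ge q_{i+1}^{\alpha/\beta}\qquad\text{for all } i\ge j_0. \tag{5}$$

For $k=0,\dots,n-1$ in turn, let $V_k$ be the real span of $x_{j_0},x_{j_1},\dots,x_{j_k}$, and let $j_{k+1}$ be the first index after $j_k$ with $x_{j_{k+1}}\notin V_k$. Such an index exists. Otherwise the proper rational subspace $V_k$ would contain $\lim x_i/q_i=(1,\Theta)$, contrary to total irrationality.

Let $\Delta_k$ be the $(k+1)$-dimensional volume of the parallelepiped spanned by $x_{j_0},x_{j_1},\dots,x_{j_k}$. We claim that
$$\Delta_k\le M\varepsilon^k\,q_{j_k}^{\,1-\sigma_k}\qquad(0\le k\le n). \tag{6}$$
For $k=0$ this holds by the choice of $M$. Suppose it holds for some $k<n$, and write $j_{k+1}=i+1$. Then $i\ge j_k$ and $x_i\in V_k$, so
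$$\operatorname{dist}(x_{i+1},V_k)\le\Big|x_{i+1}-\frac{q_{i+1}}{q_i}\,x_i\Big|=\frac{|w_i|}{q_i}. \tag{7}$$
Volume is base times height. Using $q_{j_k}\le q_i$, $\ 0\le\sigma_k\le1$ and (5), we get
$$\Delta_{k+1}\le M\varepsilon^kq_i^{1-\sigma_k}\cdot\frac{|w_i|}{q_i}
\le M\varepsilon^{k+1}q_i^{-\sigma_k}q_{i+1}^{1-\alpha}
\le M\varepsilon^{k+1}q_{i+1}^{\,1-\alpha-(\alpha/\beta)\sigma_k}.$$
This is (6) for $k+1$.

Finally, $\Delta_n$ is the absolute value of a non-zero integer determinant, and $\sigma_n=1$. So (6) gives $1\le M\varepsilon^n$, which is false for small $\varepsilon$. ∎

### Rational roots

**Lemma 3.** *Let $P\in\mathbb Z[X_1,\dots,X_n]$ have degree at most $s$, and let $B\subset\mathbb R^n$ be bounded. Let $p=a/q\in B$ and $b/r$ be distinct points, where $a,b\in\mathbb Z^n$ and $q,r$ are positive integers. Suppose that $P(p)=0$, but $P$ does not vanish identically on the line through the two points. Then*
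$$q\ll|qb-ra|^s,$$
*with an implied constant depending only on $P$, $s$ and $B$.*

*Proof.* Write $g=\gcd(q,r)=\kappa q+\lambda r$ with $\kappa,\lambda\in\mathbb Z$. Dividing by $g$ shows that $\lambda$ is coprime to $q/g$. Put
$$v=\frac{qb-ra}{g}\in\mathbb Z^n\setminus\{0\},\qquad c=\kappa a+\lambda b\in\mathbb Z^n,\qquad t_0=-\frac{\lambda}{q/g}.$$
Then $qc=ga+\lambda gv$, that is, $p=(c+t_0v)/g$. So $t\mapsto(c+tv)/g$ parametrizes the line through the two points, and
$$G(t)=g^sP\Big(\frac{c+tv}{g}\Big)\in\mathbb Z[t]$$
is a non-zero polynomial with root $t_0$. Let $Ct^m$ be its leading term, so that $1\le m\le s$. By the rational root theorem, $q/g$ divides $C$.

The shifted polynomial $G(t_0+t)=g^sP(p+tv/g)$ has the same leading term. Taylor's formula at $p\in B$ therefore gives $|C|\ll g^{s-m}|v|^m$. Since $g\ge1$ and $|v|\ge1$,
$$q\le g\,|C|\ll g^{s-m+1}|v|^m\le(g|v|)^s=|qb-ra|^s. \qquad\blacksquare$$

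### Proof of Theorem 1

We may assume that $P$ has integer coefficients. Put $\beta=s-1$, and suppose that (3) holds with $\alpha=\alpha(n,\beta)$.

The left side of (1) is increasing in $\alpha$, and its value at $1-1/s$ is $1-s^{-n}<1$. Hence $\alpha>1-1/s$, and (4) gives
$$0<|w_i|^s=o(q_{i+1}).$$
If $P(a_{i+1}/q_{i+1})=0$, then Lemma 3, applied to $a_{i+1}/q_{i+1}$ and $a_i/q_i$, gives $q_{i+1}\ll|w_i|^s$. So this happens for only finitely many $i$.

For all large $i$, then, $q_i^sP(a_i/q_i)$ is a non-zero integer. By the mean value theorem,
$$q_i^{-s}\le|P(a_i/q_i)|=|P(a_i/q_i)-P(\Theta)|\ll \frac{L_i}{q_i}. \tag{8}$$
Thus $L_i\gg q_i^{-\beta}$, and Lemma 2 contradicts (3). ∎

This completes the proof of Theorem 1, and hence of Theorem KM.

## 3. Two by-products

**The Marnat–Moshchevitin inequality.** Let $\Theta\in\mathbb R^n$ be totally irrational with $\omega<\infty$. For every $\beta>\omega$ we have $L_i\gg q_i^{-\beta}$. Lemma 2 gives $\hat\omega\le\alpha(n,\beta)$, that is,
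$$\hat\omega+\frac{\hat\omega^2}{\beta}+\dots+\frac{\hat\omega^n}{\beta^{\,n-1}}\le1.$$
Letting $\beta$ decrease to $\omega$ proves (2). We make no claim about the companion inequality for linear forms in [MM].

**Hypersurfaces that contain rational lines.** The hypothesis on lines cannot simply be dropped from Theorem 1, since some quadrics contain totally irrational points with $\hat\omega=1$ [PR, Theorem 1.1]. Our proof shows how any such exception must arise.

**Proposition 4.** *Let $s\ge2$, let $P\in\mathbb Z[X_1,\dots,X_n]$ have degree at most $s$, and let $\Theta$ be a totally irrational zero of $P$ with $\psi(Q)=o(Q^{-H_{n-1,s}})$. Then, for all large $i$, the polynomial $P$ vanishes on the whole line $\ell_i$ through $a_i/q_i$ and $a_{i+1}/q_{i+1}$.*

*Proof.* As above, $0<|w_i|^s=o(q_{i+1})$. By Lemma 3 there is an $i_0$ with the following property: if $i\ge i_0$ and $P(a_{i+1}/q_{i+1})=0$, then $P$ vanishes on $\ell_i$, and in particular at $a_i/q_i$.

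On the other hand, $P(a_i/q_i)=0$ for infinitely many $i$. Otherwise (8) would hold for all large $i$, contradicting Lemma 2. Descending from these indices, we find that $P$ vanishes on $\ell_i$ for every $i\ge i_0$. ∎
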